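\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dmin}{\delta_{\min}^{(\alpha)}}
\newcommand{\meas}{\operatorname{meas}}

\begin{document}
\title[A Jarn\'ik law for small gaps]{A Jarn\'ik law for small gaps in the spectrum of the rectangular billiard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask how many rectangular billiards violate the Poisson prediction for the number of spectral gaps of size $X^{-s}$ below energy $X$. For every $0<s<1$ the exceptional aspect ratios form a set of Hausdorff dimension at least $2s/(1+s)$. This is the exact dimension if the eighth moment of the zeta function obeys the Lindel\"of bound. The same law governs the minimal gap among the first $N$ eigenvalues, whose distribution has a power tail in place of the exponential tail of the Poisson model. Unconditionally, we show that the universal bound $N^{-1/2}$ for the minimal gap is attained by Diophantine rectangles, and that the bound $N^{-1+\varepsilon}$ fails only on a set of dimension less than one.
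\end{abstract}
\maketitle

\section{Introduction}

The Dirichlet eigenvalues of a rectangle with sides $\pi/\sqrt\alpha$ and $\pi$ are the numbers $\alpha m^2+n^2$ with $m,n\geq1$. Throughout, $\alpha>0$ is irrational, so that they form a simple spectrum $\lambda_1<\lambda_2<\cdots$ of density $\rho=\pi/(4\sqrt\alpha)$. Berry and Tabor \cite{BT} predicted that such a spectrum looks locally like a Poisson process. We test this on the two statistics
\[
Q_\alpha(X,\delta)=\#\{i<j:\lambda_j\leq X,\ \lambda_j-\lambda_i\leq\delta\},
\qquad \dmin(N)=\min_{i<N}(\lambda_{i+1}-\lambda_i).
\]
The Poisson model gives $\dmin(N)=N^{-1+o(1)}$ and
\begin{equation}\label{poisson}
Q_\alpha(X,\delta)\sim\rho^2\delta X\qquad(X\to\infty)
\end{equation}
for $X^{-1+\varepsilon}\leq\delta\leq1$.

For fixed $\delta$, Eskin, Margulis and Mozes \cite{EMM} proved \eqref{poisson} for all Diophantine $\alpha$, hence outside a set of Hausdorff dimension zero. Lindenstrauss, Mohammadi and Wang \cite{LMW} obtained a small power saving in their theorem. At the other end of the range, Blomer, Bourgain, Radziwi{\l\l} and Rudnick \cite{BBRR} showed that $\dmin(N)\ll N^{-1+\varepsilon}$ for almost all $\alpha$ and for certain quadratic irrationals, and that
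\begin{equation}\label{universal}
\dmin(N)\ll N^{-1/2}
\end{equation}
for every $\alpha$. Carmon \cite{Ca} treated all quadratic irrationals, and Aistleitner, El-Baz and Munsch \cite{AEM} sharpened the metric result. Blomer and Radziwi{\l\l} \cite{BR} proved \eqref{poisson} down to $\delta=X^{-1+\varepsilon}$ for almost all $\alpha$.

Our aim is to determine how the set of exceptions grows between these two ends. The sharp upper bounds will depend on the estimate
\begin{equation}\label{eighth}
\int_{-T}^{T}|\zeta(\tfrac12+it)|^8\,dt\ll_\varepsilon T^{1+\varepsilon}\qquad(T\geq1,\ \varepsilon>0).
\end{equation}
It follows from the Lindel\"of hypothesis, and so from the Riemann hypothesis. A formally verified proof of the latter has recently been announced; see the account in \cite{Pi}. We have not examined that proof, so we keep \eqref{eighth} as an explicit hypothesis wherever it is used.

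\subsection{The dimension of the exceptional set}
For $0<s<1$ let $E(s)$ be the set of $\alpha$ for which \eqref{poisson} fails with $\delta=X^{-s}$, and put
\[
d(s)=\frac{2s}{1+s}.
\]
We write $\dim$ for Hausdorff dimension and $\mathcal H^d$ for Hausdorff measure.

\begin{theorem}\label{thm:pair}
Let $0<s<1$. Then $\dim E(s)\geq d(s)$. If \eqref{eighth} holds, then
\[
\dim E(s)=d(s),
\]
and outside a set of dimension $d(s)$ the formula \eqref{poisson} holds uniformly for $X^{-s}\leq\delta\leq1/\log X$.
\end{theorem}

By the theorem of Jarn\'ik and Besicovitch, $d(s)$ is also the dimension of the set of numbers with irrationality exponent at least $1+1/s$. Thus, in the sense of dimension, very good rational approximations account for all failures of \eqref{poisson}, at every scale.

For the minimal gap we introduce the exponent
\[
\sigma(\alpha)=\liminf_{N\to\infty}\frac{-\log\dmin(N)}{\log N}.
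\]
By \cite{BBRR} we have $\sigma(\alpha)\geq1/2$ always, and $\sigma(\alpha)=1$ almost everywhere.

\begin{theorem}\label{thm:min}
Let $1/2\leq s<1$. The set of $\alpha$ with $\limsup_N N^s\dmin(N)>0$ has infinite $\mathcal H^{d(s)}$-measure. If \eqref{eighth} holds, then
\[
\dim\{\alpha:\sigma(\alpha)\leq s\}=\dim\{\alpha:\sigma(\alpha)=s\}=d(s).
\]
\end{theorem}

Without any hypothesis we can still lower the dimension of the null set in \cite[Theorem 1.2]{BBRR}.

\begin{theorem}\label{thm:uncond}
For $1/2\leq s<1$ we have
\[
\frac{2s}{1+s}\leq\dim\{\alpha:\sigma(\alpha)\leq s\}\leq1-\frac2{27}\Big(\frac{1-s}{1+s}\Big)^3.
\]
\end{theorem}

\subsection{Deviations from Poisson statistics}
The case $s=1/2$ of Theorem~\ref{thm:min} shows, unconditionally, that \eqref{universal} is best possible. Numbers with irrationality exponent greater than $3$ form an $\mathcal H^{2/3}$-null set, so the extremal $\alpha$ can be taken Diophantine. These rectangles have Poissonian pair correlation at every fixed scale by \cite{EMM}. Yet infinitely often their minimal gap has the order $N^{-1/2}$ that one associates with the Gaussian Orthogonal Ensemble.

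The effect is also visible for a random rectangle. In the Poisson model, $N\dmin(N)$ exceeds $H$ with probability exponentially small in $H$.

\begin{theorem}\label{thm:tail}
Let $\mathcal J\subset(0,\infty)$ be a compact interval of positive length. There is $c>0$ such that for large $N$ and $1\leq H\leq c\sqrt N$,
\[
\meas\{\alpha\in\mathcal J:N\dmin(N)>H\}\gg\frac1{H\log N}.
\]
If \eqref{eighth} holds, this measure is $\ll_\varepsilon N^\varepsilon/H$.
\end{theorem}

These results fall short of the main conjectures in the subject. We do not prove that $\sigma(\alpha)=1$ for all algebraic $\alpha$, nor that the spacings of a typical rectangle are exponentially distributed. The problem of arbitrarily large gaps for Diophantine $\alpha$, raised in \cite{BBRR} and pursued in \cite{ABR}, also remains open.

\subsection{About the proofs}
Small gaps correspond to small values of $\alpha ab-cd$ with $a,b,c,d\ll\sqrt X$. A close approximation $p/q$ to $\alpha$ distorts their number in one of two ways. If $q$ is below $\sqrt X$, it creates too many solutions. If $q$ is a prime well above $\sqrt X$, it cannot divide $ab$, and there are none. Together the two effects give the lower bounds (Section~\ref{sec:lower}).

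The upper bounds start from the link between the variance in $\alpha$ and the eighth moment of $\zeta$. This link is due to \cite{BBRR}, and it is remarked in \cite{BR} that \eqref{eighth} gives \eqref{poisson} almost everywhere. To obtain the dimension we need a covering with no loss of a power of $X$. We therefore bound pointwise every term that involves the pole of $\zeta$, apply Chebyshev's inequality only to what remains, and show that each exceptional $\alpha$ forces a deviation on a whole interval. The outcome is a cover by about $\delta^{-2}$ intervals of length $\delta/X$, which matches the number of fractions with denominator at most $1/\delta$ (Section~\ref{sec:cover}). Theorem~\ref{thm:uncond} combines this with the splitting into short and long variables from \cite[Section 8]{BBRR}.

\section{Some general results}

We fix a compact interval $\mathcal J\subset(0,\infty)$, on which implied constants may depend. It suffices to prove upper bounds for dimension inside each such interval. For large $X$ the number of eigenvalues up to $X$ is $\asymp X$, uniformly in $\alpha\in\mathcal J$, since it lies between $\lfloor\sqrt{X/2\alpha}\rfloor\lfloor\sqrt{X/2}\rfloor$ and $\rho X$. In particular $\lambda_N\asymp N$.

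\subsection{Close pairs}\label{sec:param}
Suppose $\lambda=\alpha m^2+n^2$ and $\lambda'=\alpha m'^2+n'^2$ are distinct and $|\lambda-\lambda'|\leq\delta<\min(1,\alpha)$. Then $m-m'$ and $n'-n$ are nonzero and have the same sign. We label the pair so that both are positive, and put
\begin{equation}\label{change}
a=m-m',\quad b=m+m',\quad c=n'-n,\quad d=n'+n,
\end{equation}
so that $\lambda-\lambda'=\alpha ab-cd$. We also use \eqref{change} for real variables. Writing $x=(a,b,c,d)\in(0,\infty)^4$, let
\[
\Omega=\{x:a<b,\ c<d,\ \lambda\leq X,\ \lambda'\leq X\},\qquad
\Sigma=\{x:|\alpha ab-cd|\leq\delta\}.
\]
Let $\mathcal L\subset\Z^4$ be the lattice defined by $a\equiv b$, $c\equiv d\pmod2$. Then
\begin{equation}\label{count}
Q_\alpha(X,\delta)=\#(\mathcal L\cap\Omega\cap\Sigma).
\end{equation}

\subsection{Hausdorff measure}
The following is immediate from the definition of Hausdorff measure.

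\begin{lemma}\label{cantelli}
If $B_j$ is covered by $n_j$ intervals of length $r_j\to0$, and $\sum_jn_jr_j^{\,d}<\infty$, then $\mathcal H^d(\limsup B_j)=0$.
\end{lemma}

For $\tau>2$ let $W(\tau)$ be the set of irrational $\alpha\in[1,2]$ such that
\begin{equation}\label{approx}
|\alpha-p/q|<q^{-\tau},\qquad q\text{ prime},\quad q\nmid p,
\end{equation}
has infinitely many solutions. The dimension of such sets goes back to Borosh and Fraenkel \cite{BF}. We need the critical measure.

\begin{lemma}\label{jarnik}
We have $\mathcal H^{2/\tau}(W(\tau))=\infty$.
\end{lemma}

\begin{proof}
The theorem of Duffin and Schaeffer \cite{DS} implies that if $\sum\psi(q)=\infty$ and $\varphi(q)/q$ is bounded below on the support of $\psi\geq0$, then $|q\alpha-p|<\psi(q)$ has infinitely many coprime solutions for almost every $\alpha$. Take $\psi(q)=1/q$ on the primes and $0$ elsewhere. Then the limsup of the balls $B(p/q,q^{-2})$, with $q$ prime and $q\nmid p$, has full measure.

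The mass transference principle \cite{BV} says that if $0<d<1$, $r_j\to0$, and $\limsup B(x_j,r_j^{\,d})$ has full measure in $\R$, then $\limsup B(x_j,r_j)$ has infinite $\mathcal H^d$-measure in every interval. Apply it with $r_j=q^{-\tau}$ and $d=2/\tau$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

Everything in this section is unconditional.

\subsection{Too few gaps}

\begin{lemma}\label{prime}
Let $q$ be prime and $q\nmid p$. Suppose that
\[
X\leq\frac{\alpha q^2}{4},\qquad\Big|\alpha-\frac pq\Big|\leq\frac{\alpha}{2qX}.
\]
Then any two distinct eigenvalues up to $X$ differ by at least $1/(2q)$.
\end{lemma}

\begin{proof}
If $m=m'$, the difference is a nonzero integer. Otherwise let $m>m'$ and $h=m^2-m'^2$. Since $m\leq\sqrt{X/\alpha}\leq q/2$, both $m-m'$ and $m+m'$ lie strictly between $0$ and $q$. Hence $q\nmid hp$. As $h\leq X/\alpha$, the distance from $\alpha h$ to the nearest integer is at least
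\[
\frac1q-h\Big|\alpha-\frac pq\Big|\geq\frac1{2q}.\qedhere
\]
\end{proof}

Let $1/2\leq s<1$ and $\alpha\in W(1+1/s)$. For each solution of \eqref{approx} the lemma applies with $X=q^{1/s}/4$. If $N\asymp X$ is the number of eigenvalues up to $X$, we obtain $\dmin(N)\geq1/(2q)\gg N^{-s}$. With Lemma~\ref{jarnik} this proves the first assertion of Theorem~\ref{thm:min} and the lower bound in Theorem~\ref{thm:uncond}.

Next let $1/2<s<1$, $\tau>1+1/s$ and $\alpha\in W(\tau)$. For large $q$ satisfying \eqref{approx}, the lemma applies with $X=(3q)^{1/s}$ and gives $Q_\alpha(X,X^{-s})=0$. Thus
\begin{equation}\label{inclusion}
W(\tau)\subset E(s)\qquad(\tau>1+1/s).
\end{equation}

\subsection{Too many gaps}
We show that \eqref{inclusion} also holds for $0<s\leq1/2$. Given a solution of \eqref{approx} with $q$ large, define $X$ by $X^{1+s}=q^\tau$. Then $q=X^r$ with $r=(1+s)/\tau<s\leq1/2$, and $p\leq2q$. For integers
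\[
\tfrac14\sqrt X<k\leq\tfrac13\sqrt X,\qquad1\leq j\leq\frac{\sqrt X}{24q},
\]
take $(m,n)=(k+jq,k-jp)$ and $(m',n')=(k-jq,k+jp)$. All four entries lie in $[\frac16\sqrt X,\frac5{12}\sqrt X]$, so both eigenvalues are at most $X$. They differ by
\[
4jk|\alpha q-p|\leq Xq^{-\tau}=X^{-s}.
\]
Different $(j,k)$ give different pairs. Hence $Q_\alpha(X,X^{-s})\gg X^{1-r}$, which contradicts \eqref{poisson} since $r<s$.

So \eqref{inclusion} holds for all $0<s<1$. Letting $\tau$ decrease to $1+1/s$ in Lemma~\ref{jarnik} gives $\dim E(s)\geq d(s)$.

\subsection{The tail}
Let $1\leq H\leq c\sqrt N$ and $U=N/(4H)$. Choose $X\asymp N$ with $\lambda_N\leq X$ for all $\alpha\in\mathcal J$. There are $\gg U^2/\log U$ reduced fractions $p/q$ in the middle half of $\mathcal J$ with $q\in[U/2,U]$ prime, and they are $U^{-2}$-separated. Surround each by an interval of radius $c'/(UN)$.

If $c$ and $c'$ are small enough, these intervals are disjoint and Lemma~\ref{prime} applies throughout them. There we have $\dmin(N)\geq1/(2U)>H/N$. Their total length is $\gg U/(N\log U)\gg1/(H\log N)$, which is the lower bound in Theorem~\ref{thm:tail}.

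\section{Covering the exceptional set}\label{sec:cover}

In this section we assume \eqref{eighth}. For $\gamma>0$ put
\[
B_\gamma(X,\delta)=\{\alpha\in\mathcal J:|Q_\alpha(X,\delta)-\rho^2\delta X|>\gamma\delta X\}.
\]

\begin{proposition}\label{cover}
For each $\gamma>0$ there is $\delta_0>0$ with the following property. If $X$ is large and $1/X\leq\delta\leq\delta_0$, then $B_\gamma(X,\delta)$ is covered by $O_{\gamma,\varepsilon}(X^\varepsilon\delta^{-2})$ intervals of length $\delta/X$.
\end{proposition}

We first deduce the remaining parts of Theorems~\ref{thm:pair}, \ref{thm:min} and \ref{thm:tail}.

Fix $0<s<1$ and $0<\gamma\leq1$. Let $X$ (large) and $\delta$ run through the integer powers of $1+\gamma$ with $X^{-s}/4\leq\delta\leq\delta_0$, and let $F_\gamma$ be the limsup of the corresponding sets $B_\gamma(X,\delta)$. For $d(s)<d\leq1$ and small $\varepsilon$,
\[
\sum_X\sum_\delta X^\varepsilon\delta^{-2}(\delta/X)^d\ll\sum_XX^{\varepsilon+2s-d(1+s)}<\infty.
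\]
By Lemma~\ref{cantelli}, the set $F=\bigcup_{n\geq1}F_{1/n}$ has dimension at most $d(s)$. Now $Q_\alpha$ is nondecreasing in both variables. So for $\alpha\notin F_\gamma$, comparison with the neighbouring powers of $1+\gamma$ gives
\[
Q_\alpha(X,\delta)=(\rho^2+O(\gamma))\delta X
\]
for all large real $X$ and all $X^{-s}\leq\delta\leq1/\log X$. Thus \eqref{poisson} holds uniformly in this range for $\alpha\notin F$. This proves Theorem~\ref{thm:pair}.

If $\alpha\notin E(s')$, then $Q_\alpha(\lambda_N,\lambda_N^{-s'})>0$ for large $N$, and so $\sigma(\alpha)\geq s'$. Hence $\{\sigma\leq s\}\subset E(s')$ for all $s<s'<1$, which gives $\dim\{\sigma\leq s\}\leq d(s)$. Likewise $\{\sigma<s\}$ lies in the union of the $E(s')$ with rational $s'<s$, and is therefore $\mathcal H^{d(s)}$-null. As $\{\sigma\leq s\}$ has infinite $\mathcal H^{d(s)}$-measure, so does $\{\sigma=s\}$. This proves Theorem~\ref{thm:min}.

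Finally, choose $X\asymp N$ with $X\leq\lambda_N$ on $\mathcal J$, and put $\delta=H/N$. If $N\dmin(N)>H$, then $Q_\alpha(X,\delta)=0$, so $\alpha\in B_\gamma(X,\delta)$ for a fixed small $\gamma$. If $\delta\geq1/X$, this set has measure $\ll X^\varepsilon/(\delta X)\ll N^\varepsilon/H$. Otherwise $H\ll1$ and the bound is trivial. This proves Theorem~\ref{thm:tail}.

We turn to the proof of Proposition~\ref{cover}. Let $\kappa>0$ be small, to be chosen in terms of $\gamma$ and $\mathcal J$, and let $\delta_0$ be small in terms of $\kappa$ and $\mathcal J$. Put $M=\sqrt X$. Dependence of implied constants on $\kappa$ is always indicated.

\subsection{The volume}
Let $d\nu=\frac14\,da\,db\,dc\,dd=dm\,dn\,dm'\,dn'$. We use the elementary fact that the set of $(u,v)\in(0,O(M))^2$ with $uv$ in a given interval of length $O(\delta)$ has area $O(\delta\log X)$.

The set of $(m,n)\in(0,\infty)^2$ with $\lambda\leq y$ has area $\rho y$. Hence the set of positive $(m,n,m',n')$ with $\lambda,\lambda'\leq X$ and $|\lambda-\lambda'|\leq\delta$ has volume $\rho^2(2\delta X-\delta^2)$. On the part where $m-m'$ and $n-n'$ have the same sign, both $m^2-m'^2$ and $n^2-n'^2$ are $O(\delta)$. That part has volume $O(\delta^2\log^2X)$. The rest consists of two symmetric halves, so
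\begin{equation}\label{volume}
\nu(\Omega\cap\Sigma)=(\rho^2+o(1))\delta X.
\end{equation}

\subsection{A partition of unity}
Choose a smooth $w\geq0$, supported in $[e^{-\kappa},e^\kappa]$, with $\sum_{j\in\Z}w(ue^{-j\kappa})=1$ for $u>0$. For $Y=(Y_1,\dots,Y_4)$ with $Y_i\in e^{\kappa\Z}$ put $w_Y(x)=\prod_iw(x_i/Y_i)$. We call $\prod_i[e^{-\kappa}Y_i,e^\kappa Y_i]$ the box of $Y$, and define
\[
Q_Y=\sum_{x\in\mathcal L\cap\Sigma}w_Y(x),\qquad V_Y=\int_\Sigma w_Y\,d\nu.
\]
Let $\mathcal Y^+$ be the set of $Y$ with all $Y_i\geq1/2$ whose box meets $\Omega\cap\Sigma$. Let $\mathcal Y^-\subset\mathcal Y^+$ consist of those whose box lies in $\Omega$. These sets depend on $\alpha$. Both are contained in
\[
\mathcal Y=\{Y:1/2\leq Y_i\leq C_0M\text{ for all }i\}
\]
for a suitable $C_0=C_0(\mathcal J)$, and $\#\mathcal Y\ll_\kappa\log^4X$. By \eqref{count},
\begin{equation}\label{sandwich}
\sum_{Y\in\mathcal Y^-}Q_Y\leq Q_\alpha(X,\delta)\leq\sum_{Y\in\mathcal Y^+}Q_Y.
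\end{equation}

We claim that
\begin{equation}\label{sumV}
\sum_{Y\in\mathcal Y^\pm}V_Y=(\rho^2+O(\kappa)+o(1))\delta X.
\end{equation}
The function $\sum_{\mathcal Y^\pm}w_Y$ takes values in $[0,1]$ and is supported where all coordinates are $O(M)$. It agrees with the indicator of $\Omega$ at $x\in\Sigma$, unless some coordinate of $x$ is below $1$, or $x$ lies in a box meeting both $\Omega$ and its complement. Points of the first kind contribute $O(\delta M\log X)$.

At points of the second kind, one of $|m'|\ll\kappa M$, $|n|\ll\kappa M$ or $|\lambda-X|\ll\kappa X$ holds. Each of these confines one of the points $(m,n)$, $(m',n')$ to a set of area $O(\kappa X)$. Given that point, the condition $|\lambda-\lambda'|\leq\delta$ confines the other to area $O(\delta)$. So these points contribute $O(\kappa\delta X)$, and \eqref{sumV} follows from \eqref{volume}.

For $Y\in\mathcal Y^+$ we have
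\begin{equation}\label{balanced}
\Big|\log\frac{Y_3Y_4}{\alpha Y_1Y_2}\Big|\leq5\kappa.
\end{equation}
Thus, given $Y_1,Y_2$, there are $\ll\kappa^{-1}\log(2C_0^2X/Y_1Y_2)$ choices of $Y_3$, and then $O(1)$ choices of $Y_4$. Summing the geometric series gives
\begin{equation}\label{sumY}
\sum_{Y\in\mathcal Y^+}Y_1Y_2\ll\kappa^{-3}X.
\end{equation}

\subsection{Smoothing}
For $Y\in\mathcal Y$ put $T=T_Y=Y_3Y_4/\delta$, so that $1/\kappa\leq T\leq C_0^2X/\delta$. Let $\ell(x)=\log(cd/ab)$. On the box of $Y$, the condition $x\in\Sigma$ reads
\[
|\alpha e^{-\ell(x)}-1|\leq\frac{\delta}{cd}=\frac{1+O(\kappa)}{T}.
\]
Hence, for an absolute $C$, it implies $T|\ell(x)-\log\alpha|\leq1+C\kappa$, and it is implied by $T|\ell(x)-\log\alpha|\leq1-C\kappa$.

Fix smooth functions $\phi^\pm:\R\to[0,1]$ as follows. The function $\phi^+(y)$ is $1$ for $|y|\leq1+(C+1)\kappa$ and $0$ for $|y|\geq1+(C+2)\kappa$. The function $\phi^-(y)$ is $1$ for $|y|\leq1-(C+2)\kappa$ and $0$ for $|y|\geq1-(C+1)\kappa$. Define
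\begin{align*}
S_Y^\pm(\beta)&=\sum_{x\in\mathcal L}w_Y(x)\,\phi^\pm\big(T(\ell(x)-\beta)\big),\\
I_Y^\pm(\beta)&=\int w_Y(x)\,\phi^\pm\big(T(\ell(x)-\beta)\big)\,d\nu(x).
\end{align*}
These do not depend on $\alpha$. Put $r=\kappa\delta/(C_0^2X)$, so that $Tr\leq\kappa$. For every $\beta$ with $|\beta-\log\alpha|\leq r$ we have
\begin{equation}\label{stable}
S_Y^-(\beta)\leq Q_Y\leq S_Y^+(\beta),\qquad I_Y^-(\beta)\leq V_Y\leq I_Y^+(\beta).
\end{equation}
Integrating first over $d$, we also find
\begin{equation}\label{gap}
I_Y^+(\beta)-I_Y^-(\beta)\ll\kappa^3Y_1Y_2Y_3\cdot\frac{\kappa Y_4}{T}=\kappa^4\delta Y_1Y_2.
\end{equation}

\subsection{Fourier analysis}
Write $\phi(y)=\int\widehat\phi(t)e^{ity}\,dt$. For $j\in\{0,1\}$ and $y\geq1/2$ let
\[
D_j(y,t)=\sum_{n\equiv j\,(2)}w(n/y)\,n^{it}.
\]
Then $S_Y^\pm(\beta)$ equals
\begin{equation}\label{fourier}
\frac1T\sum_{j,k\in\{0,1\}}\int_\R\widehat{\phi^\pm}\Big(\frac tT\Big)e^{-it\beta}D_j(Y_1,-t)D_j(Y_2,-t)D_k(Y_3,t)D_k(Y_4,t)\,dt.
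\end{equation}
Let $\widetilde w(z)=\int_0^\infty w(u)u^{z-1}du$, which decays rapidly on vertical lines. The even and the odd integers have Dirichlet series $2^{-z}\zeta(z)$ and $(1-2^{-z})\zeta(z)$, each with residue $1/2$ at $z=1$. Mellin inversion and a shift to $\Re z=1/2$ give $D_j=P+E_j$, where
\[
P(y,t)=\tfrac12\,y^{1+it}\,\widetilde w(1+it),\qquad E_j(y,t)\ll_\kappa y^{1/2}Z(t),
\]
and
\[
Z(t)=\int_\R\frac{|\zeta(\frac12+i(u-t))|}{(1+|u|)^3}\,du.
\]
The function $Z$ is even and $Z(t)\ll1+|t|$. By H\"older's inequality and \eqref{eighth},
\begin{equation}\label{Z}
\int_{-U}^UZ(t)^8\,dt\ll_\varepsilon U^{1+\varepsilon}\qquad(U\geq1).
\end{equation}

Insert $D_j=P+E_j$ into \eqref{fourier} and expand. Since $P(y,t)=\frac12\int w(u/y)u^{it}du$, the terms with four factors $P$ add up to exactly $I_Y^\pm(\beta)$.

In a term containing both a factor $P$ and a factor $E_j$, the integrand decays rapidly in $t$. Uniformly in $\beta$, such a term is
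\[
\ll_\kappa\frac{Y_1Y_2Y_3Y_4}{T}\,(\min_iY_i)^{-1/2}=\delta Y_1Y_2\,(\min_iY_i)^{-1/2}.
\]
For $Y\in\mathcal Y^+$, \eqref{balanced} gives $\min_iY_i\gg Y_1Y_2/M$. The term is then $\ll_\kappa\delta(Y_1Y_2M)^{1/2}\ll\delta X^{3/4}$.

Let $R_Y^\pm(\beta)$ be the sum of the terms with no factor $P$. We have shown that
\begin{equation}\label{decomp}
S_Y^\pm(\beta)=I_Y^\pm(\beta)+R_Y^\pm(\beta)+O_\kappa(\delta X^{3/4})\qquad(Y\in\mathcal Y^+).
\end{equation}
For every $Y\in\mathcal Y$, Plancherel's theorem, \eqref{Z} and the bound $T\ll X^2$ give
\begin{equation}\label{variance}
\begin{split}
\int_\R|R_Y^\pm(\beta)|^2d\beta
&\ll_\kappa\frac{Y_1Y_2Y_3Y_4}{T^2}\int_\R\Big|\widehat{\phi^\pm}\Big(\frac tT\Big)\Big|^2Z(t)^8\,dt\\
&\ll_{\kappa,\varepsilon}\delta Y_1Y_2X^\varepsilon\ll\delta X^{1+\varepsilon}.
\end{split}
\end{equation}

\subsection{Conclusion}
Let $\mathcal G$ be the set of $\beta$ such that $|R_Y^\pm(\beta)|>\delta X/\log^5X$ for some $Y\in\mathcal Y$ and some choice of sign. By \eqref{variance} and Chebyshev's inequality,
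\[
\meas\mathcal G\ll_{\kappa,\varepsilon}\frac{X^\varepsilon}{\delta X}.
\]
Suppose some $\beta\notin\mathcal G$ satisfies $|\beta-\log\alpha|\leq r$. Then \eqref{stable}, \eqref{gap} and \eqref{decomp} yield
\[
Q_Y=V_Y+O(\kappa^4\delta Y_1Y_2)+O_\kappa(\delta X/\log^5X)\qquad(Y\in\mathcal Y^+).
\]
Summing over $\mathcal Y^\pm$ and using \eqref{sandwich}, \eqref{sumV} and \eqref{sumY}, we get
\[
Q_\alpha(X,\delta)=(\rho^2+O(\kappa)+o(1))\delta X,
\]
where $o(1)$ tends to zero as $X\to\infty$ for fixed $\kappa$, uniformly in $\alpha$ and $\delta$. For $\kappa$ small and $X$ large this means $\alpha\notin B_\gamma(X,\delta)$.

Consequently $[\log\alpha-r,\log\alpha+r]\subset\mathcal G$ for every $\alpha\in B_\gamma(X,\delta)$. A maximal $2r$-separated subset of $\log B_\gamma(X,\delta)$ therefore has at most
\[
\frac{\meas\mathcal G}{2r}\ll_{\kappa,\varepsilon}X^\varepsilon\delta^{-2}
\]
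points, and the intervals of radius $2r$ about them cover $\log B_\gamma(X,\delta)$. Since $r\ll\delta/X$, Proposition~\ref{cover} follows.\qed

\section{An unconditional bound: Proof of Theorem~\ref{thm:uncond}}

Only the upper bound remains. In place of \eqref{eighth} we use Heath-Brown's estimate \cite{HB}: for fixed $0<\eta\leq1/2$ and any $\mu>\frac12\eta^{3/2}$,
\begin{equation}\label{hb}
\zeta(1-\eta+it)\ll(1+|t|)^\mu.
\end{equation}
Implied constants may now depend on $s,\eta,\mu$ and $\varepsilon$. Fix $1/2\leq s<1$, and for large $X$ put
\[
T=X^{1+s},\qquad L=T^{1/4},\qquad K=X^{(1-s)/4},\qquad\theta=\frac{1-s}{1+s}.
\]
Then $KL=\sqrt X$, $K\leq L$ and $K^4=T^\theta$.

Let $\mathcal I$ be the closed $1$-neighbourhood of $\log\mathcal J$, and choose $A$ with $\mathcal I\subset[-A,A]$. Let $w\geq0$ now be smooth, compactly supported in $(0,\infty)$, and equal to $1$ on $[e^{-A},e^A]$. Let $\phi\geq0$ be smooth, nonzero and supported in $[-1,1]$. As in \cite{BBRR}, we write each variable as a short factor times a long one, and set
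\[
S(\beta)=\sum_{k_i,l_i}\phi\Big(T\Big(\log\frac{k_3l_3k_4l_4}{k_1l_1k_2l_2}-\beta\Big)\Big)\prod_{i=1}^4w\Big(\frac{k_i}K\Big)w\Big(\frac{l_i}L\Big).
\]

Suppose that $S(\beta)>0$ for some $\beta$ with $|\beta-\log\alpha|\leq1/T$. Then there are positive integers $a,b,c,d\asymp\sqrt X$ with $|\alpha ab-cd|\ll X/T=X^{-s}$. Choose $j\in\{1,2,3\}$ with $ja\neq b$ and $jc\neq d$. The index pairs
\[
(ja+b,\ |jc-d|)\quad\text{and}\quad(|ja-b|,\ jc+d)
\]
give distinct eigenvalues of size $O(X)$ which differ by $4j|\alpha ab-cd|\ll X^{-s}$. If this happens for all large $X=2^n$, then $\sigma(\alpha)\geq s$. Hence
\begin{equation}\label{limsup}
\{\alpha\in\mathcal J:\sigma(\alpha)<s\}\subset\limsup_{n\to\infty}B(2^n),
\end{equation}
where $B(X)$ is the set of $\alpha\in\mathcal J$ such that $S$ vanishes on the whole interval of radius $1/T$ about $\log\alpha$.

With $D(y,t)=\sum_nw(n/y)n^{it}$ we have
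\[
S(\beta)=\frac1T\int_\R\widehat\phi\Big(\frac tT\Big)e^{-it\beta}\,|D(K,t)D(L,t)|^4\,dt.
\]
Shifting the Mellin integral to $\Re z=1-\eta$ and using \eqref{hb} gives $D=P+E$, where
\[
P(y,t)=y^{1+it}\,\widetilde w(1+it),\qquad E(y,t)\ll y^{1-\eta}(1+|t|)^\mu.
\]
Expand the product of eight factors. Since $(KL)^4/T=K^4$, the term with eight factors $P$ is
\[
K^4\Big(\widehat\phi(0)\int_\R|\widetilde w(1+it)|^8e^{-it\beta}\,dt+o(1)\Big).
\]
Put $v(u)=w(e^u)e^u$. The integral is $2\pi$ times the convolution of four copies of $v(u)$ and four copies of $v(-u)$, evaluated at $\beta$. It is therefore continuous and positive on $\mathcal I$, and the term is $\gg K^4$ there. The terms containing both $P$ and $E$ have rapidly decaying integrands and are $O(K^{4-\eta})$.

Let $R(\beta)$ be the term with eight factors $E$. The Dirichlet polynomial $D(L,t)^4$ has length $O(T)$ and coefficients $O(T^\varepsilon)$. We apply to it the mean value theorem \cite[Theorem 9.1]{IK},
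\[
\int_{-U}^U\Big|\sum_{n\leq N}a_nn^{it}\Big|^2dt\ll(U+N)\sum_{n\leq N}|a_n|^2.
\]
Together with $\int_\R|P(L,t)|^8dt\ll L^8=T^2$, this gives
\[
\int_{-U}^U|E(L,t)|^8\,dt\ll UT^{1+\varepsilon}\qquad(U\geq T).
\]
Bounding $E(K,t)$ pointwise, we obtain from Plancherel's theorem
\[
\int_\R|R(\beta)|^2d\beta\ll K^{8-8\eta}\,T^{8\mu+\varepsilon}.
\]

If $\beta\in\mathcal I$ and $S(\beta)=0$, then $|R(\beta)|\gg K^4$. Such $\beta$ therefore form a set of measure $\ll T^{8\mu-2\eta\theta+\varepsilon}$. As at the end of Section~\ref{sec:cover}, it follows that $B(X)$ is covered by $O(T^{1+8\mu-2\eta\theta+\varepsilon})$ intervals of length $1/T$. By \eqref{limsup} and Lemma~\ref{cantelli},
\[
\dim\{\alpha:\sigma(\alpha)<s\}\leq1+4\eta^{3/2}-2\eta\theta.
\]
The choice $\eta=\theta^2/9$ makes the right side $1-2\theta^3/27$. Applying this with $s'$ in place of $s$, and letting $s'$ decrease to $s$, completes the proof.\qed

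\end{document}
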